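\documentclass[onecolumn,amsmath,amssymb,aps,prd,notitlepage]{revtex4-1}
\def\Bk{{\boldsymbol k}}
\def\RE{\operatorname{Re}}
\def\IM{\operatorname{Im}}

\begin{document}

\title{Exact decoherence, entropy growth and the loss of discord for cosmological perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar field in de Sitter space coupled to the square of a conformal scalar is a standard model of inflationary decoherence, and has so far been studied with second-order master equations. We solve it to all orders in the coupling $\lambda$, with no Born or Markov approximation, in the limit of many environment fields. This limit leaves the second-order master equation unchanged. The reduced density matrix is positive on all scales. For a massless field we prove that its entropy increases strictly at every time and for every $\lambda\neq0$. As a result, the state obeys a Lindblad equation and a white-noise Langevin equation inside the horizon as well as outside. We obtain the late-time decoherence law with its exact coefficient, which crosses over from $\lambda^2$ to $\lambda\sqrt{\log\lambda}$, and the exact mass above which decoherence saturates. Finally, we compute the discord between opposite momenta, optimised over all measurements. For the massless field, in the partition for which it was previously argued to keep growing, the discord decays as the inverse scale factor and the entanglement disappears at a finite time, however weak the coupling.
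\end{abstract}

\maketitle

\section{Introduction}

Inflation turns vacuum fluctuations into highly squeezed states \cite{PS}, and interactions with unobserved fields make those states mixed. It is difficult to follow this process quantitatively, because even a weak interaction has an effect that grows as a power of the scale factor. The usual remedy is to derive a master equation at second order in the coupling and then to solve it as though it were exact. One would like a model with a genuine continuum environment in which this step is unnecessary.

A natural candidate is the model of Boyanovsky \cite{Boy}, in which a minimally coupled scalar $\phi$ interacts with a conformally coupled scalar $\varphi$ through $\lambda\phi\varphi^2$. Hollowood and McDonald \cite{HM} solved its Born--Markov master equation for the modes $\pm\Bk$ of $\chi=a\phi$, using the Gaussian form
\begin{equation}\label{ansatz}
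\rho(\chi,\tilde\chi)=\frac{2\Omega_R}{\pi}\exp\Big[-\Omega|\chi|^2-\Omega^*|\tilde\chi|^2-\frac\xi2|\chi-\tilde\chi|^2\Big],
\qquad \Omega=\Omega_R+i\Omega_I .
\end{equation}
Outside the horizon they found $\xi\simeq\lambda^2/(12\pi H^2|\eta|)$ and an approximate Langevin description. Inside the horizon their $\rho$ is not positive. They also evaluated an upper bound on the discord between $\Bk$ and $-\Bk$. The bound grows, and they concluded that quantum correlations survive when $\lambda<H$.

Later work has sharpened this picture. Brahma, Calder\'on-Figueroa and Luo \cite{BCL} treated the same model with the second-order time-convolutionless equation, from which certain ``spurious'' terms have to be removed by hand. Burgess {\it et al.}~\cite{Burgess} computed the second-order purity for general masses and matched it onto a Lindblad equation valid at late times. A recent treatment of scale-invariant baths in flat space \cite{BB} is also second order. Exact solutions are available when the environment is a single field that mixes linearly with the system \cite{CGV1,Burgess}. Two-field models of this kind can recohere \cite{CGV2}, so growth of the entropy is not automatic. The discord has been computed for phenomenological Lindblad equations by Martin, Micheli and Vennin \cite{MMV}, who found that it can remain large under strong decoherence; see also \cite{MOT,HU}.

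Here we replace $\varphi$ by $N$ copies and $\lambda$ by $\lambda/\sqrt N$. The second-order master equations of \cite{Boy,HM,BCL} are the same for every $N$. At $N=\infty$ the model can be solved for all $\lambda$ with the memory of the environment fully retained, and the word ``exact'' will always refer to this limit. The method combines Fano's diagonalisation of a level coupled to a continuum \cite{Fano} with the de Sitter spectral representation, in which the resummation of propagators is well established \cite{MM,DGK,HPV,KLF}. Our new results concern the reduced state.

\medskip
\noindent\textbf{Key results}
\medskip

\noindent 1. The functions $\Omega$ and $\xi$ are given at all times by integrals of Hankel functions against an explicit measure. One has $\xi>0$ on all scales.

\medskip
\noindent 2. For a massless field the entropy increases strictly at all times and for all $\lambda\ne0$. Equivalently, the exact state solves a Lindblad equation with the field as jump operator and a positive rate.

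\medskip
\noindent 3. For a light field, $\xi\simeq C/|\eta|$ at late times, with $C$ given exactly by eq.~\eqref{C}. In terms of
\begin{equation}
g=\frac{\lambda^2}{4\pi^2H^2},
\end{equation}
the massless field has $C\simeq\pi g/3$ at weak coupling, which is the result of \cite{HM}, and $C\simeq\sqrt{(g/2)\log g}$ at strong coupling. Its power spectrum is scale invariant, without the $\log^2$ correction of \cite{Boy,HM}. Above an explicit critical mass the purity tends to a non-zero constant.

\medskip
\noindent 4. For the massless field and the partition used in \cite{HM}, the true discord behaves as $k|\eta|/2C$ at late times and the state becomes separable. We also find the late-time discord for a one-parameter family of partitions, which reconciles this with \cite{MMV}.

\medskip
The paper is organised as follows. In sec.~\ref{model} we diagonalise the model. In sec.~\ref{state} we construct the state, prove that its entropy grows and derive the Lindblad and Langevin equations. Sec.~\ref{late} treats late times, sec.~\ref{discord} treats the discord, and sec.~\ref{discussion} discusses the scope of the results. The estimates on mode functions and the limits of $C$ are derived in the appendices.

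\section{The model and its diagonalisation}\label{model}

We take $a=-1/H\eta$, measure all masses in units of $H$ and write $x=-k\eta$. A prime denotes $d/dx$. In terms of $\chi=a\phi$ and $\psi_i=a\varphi_i$, the Lagrangian density is
\begin{equation}
\mathcal L=\frac12\Big[(\partial_\eta\chi)^2-(\nabla\chi)^2-\frac{m_0^2-2}{\eta^2}\chi^2\Big]
+\frac12\sum_{i=1}^N\big[(\partial_\eta\psi_i)^2-(\nabla\psi_i)^2\big]-\lambda a\,\chi\,\mathcal O,
\qquad \mathcal O=\frac1{\sqrt N}\sum_{i=1}^N:\!\psi_i^2\!:\,.
\end{equation}
All fields start in their Bunch--Davies vacua at a time $\eta_0\to-\infty$, and we assume $g>0$.

The environment enters the reduced dynamics only through the correlators of $\mathcal O$. The two-point function is independent of $N$, and in momentum space it is \cite{Boy,HM}
\begin{equation}\label{kernel}
\mathcal K(k;\eta,\tilde\eta)=-\frac{i}{8\pi^2}\,\frac{e^{-ik(\eta-\tilde\eta)}}{\eta-\tilde\eta-i0}.
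\end{equation}
The connected $j$-point function is proportional to $N^{1-j/2}$. We take $N\to\infty$ first, term by term in the Dyson series, and $\mathcal O$ becomes Gaussian. It may then be replaced by any Gaussian field with the two-point function \eqref{kernel}.

\subsection{The environment as a continuum of free fields}

A free field of squared mass $u$ has the Bunch--Davies mode function $f_u(x)/\sqrt{2k}$, where
\begin{equation}\label{mode}
f_u''+\Big(1+\frac{u-2}{x^2}\Big)f_u=0,\qquad f_u\simeq e^{ix}\quad(x\to\infty),\qquad \IM(f_u^*f_u')=1 .
\end{equation}
Explicitly, $f_u=\sqrt{2z/\pi}\,K_{i\nu}(z)$ with $z=-ix$ and $u=\nu^2+9/4$. We use the integral \cite{GR}
\begin{equation}
\int_0^\infty d\nu\,\nu\tanh(\pi\nu)K_{i\nu}(z)K_{i\nu}(\tilde z)=\frac\pi2\,\frac{\sqrt{z\tilde z}\,e^{-z-\tilde z}}{z+\tilde z},\qquad \RE z,\ \RE\tilde z>0 .
\end{equation}
Its boundary value at $z=-ix$, $\tilde z=i\tilde x$ gives
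\begin{equation}
\lambda^2a(\eta)a(\tilde\eta)\,\mathcal K=\frac1{\eta^2\tilde\eta^2}\int_0^\infty d\nu\,c(\nu)^2\,\frac{f_u(x)f_u^*(\tilde x)}{2k},
\qquad c(\nu)^2=g\,\nu\tanh\pi\nu .
\end{equation}
This is the known spectral decomposition of a conformal operator \cite{HPV}, here of dimension two. It lets us replace $\lambda a\mathcal O$ by $\eta^{-2}\int d\nu\,c(\nu)X_\nu$, where the $X_\nu$ are independent rescaled free fields of squared mass $\nu^2+9/4$.

We regulate by keeping $\nu<\Lambda$. This is a cutoff on masses, so it respects de Sitter invariance. The vector $Y=(\chi,X_\nu)$ obeys
\begin{equation}
Y''+\Big(1+\frac{\mathsf M-2}{x^2}\Big)Y=0,\qquad
\mathsf M=\begin{pmatrix}m_0^2&c^{\,T}\\ c&\nu^2+9/4\end{pmatrix},
\end{equation}
where $\mathsf M$ is a bounded, self-adjoint, time-independent operator on $\mathbb C\oplus L^2(0,\Lambda)$. The solution is
\begin{equation}\label{solution}
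Y_\Bk=\frac1{\sqrt{2k}}\big[f_{\mathsf M}(x)\,\mathsf a_\Bk+f^*_{\mathsf M}(x)\,\mathsf a^\dagger_{-\Bk}\big].
\end{equation}
Because $\|\mathsf M-2\|/x^2$ is integrable at infinity, $f_{\mathsf M}-e^{ix}$ and its derivative tend to zero in norm. The same holds when $c=0$. The factorised initial state therefore tends to the vacuum of the $\mathsf a_\Bk$ as $\eta_0\to-\infty$. Taking the $\chi$ component of \eqref{solution} gives
\begin{equation}\label{wightman}
\langle\chi_\Bk(\eta)\chi_\Bk^\dagger(\tilde\eta)\rangle=\frac1{2k}\int d\mu_\Lambda(u)\,f_u(x)f_u^*(\tilde x),
\end{equation}
where the probability measure $\mu_\Lambda$ is the spectral measure of $\mathsf M$ in the vector $(1,0)$.

\subsection{The spectral measure}

The upper left entry of the resolvent of $\mathsf M$ is a Schur complement:
\begin{equation}\label{resolvent}
\int\frac{d\mu_\Lambda(u)}{u+y}=\frac1{D_\Lambda},\qquad
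D_\Lambda=y+m_0^2-\int_0^\Lambda\frac{c^2\,d\nu}{\nu^2+\kappa^2},\qquad y=\kappa^2-\frac94 .
\end{equation}
We define the renormalised mass by $m_0^2=m^2+\int_0^\Lambda c^2d\nu/(\nu^2+9/4)$. Then $D_\Lambda=m^2$ at $y=0$, so $\mathsf M\geq0$ exactly when $m^2\ge0$, which we assume. Write $\tanh\pi\nu=1-2/(e^{2\pi\nu}+1)$ and use the representation of the digamma function
\[
\Psi(\kappa+\tfrac12)=\log\kappa+2\int_0^\infty\frac{\nu\,d\nu}{(\nu^2+\kappa^2)(e^{2\pi\nu}+1)} .
\]
As $\Lambda\to\infty$, the function $D_\Lambda$ then tends to
\begin{equation}\label{D}
D(\kappa)=\kappa^2-\frac94+m^2+g\big[\Psi(\kappa+\tfrac12)-\Psi(2)\big].
\end{equation}

For $y>0$ we have $y\le D_\Lambda\le D$. Hence, at large $y$ and uniformly in $\Lambda$,
\[
\mu_\Lambda(u>y)\le2\int\frac{u\,d\mu_\Lambda}{u+y}=2\Big(1-\frac y{D_\Lambda}\Big)=O\Big(\frac{\log y}{y}\Big).
\]
It follows that $\mu_\Lambda$ converges to the probability measure $\mu$ whose transform \eqref{resolvent} is $1/D$. Integrals of continuous functions that grow no faster than $\sqrt u$ also converge. Appendix~\ref{modes} shows that this covers the equal-time correlators and their time derivatives, so the cutoff can be removed.

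We recover $\mu$ by Stieltjes inversion, using $\IM D(i\nu)=(\pi g/2)\tanh\pi\nu$:
\begin{equation}\label{measure}
\mu=Z\,\delta_{u_*}+\mu_c,\qquad d\mu_c=\frac{g\,\nu\tanh\pi\nu}{|D(i\nu)|^2}\,d\nu .
\end{equation}
The atom comes from a real zero of $D$. Since $D$ is increasing for $\kappa>0$ and $D(3/2)=m^2$, there is such a zero $\kappa_*\in(0,3/2]$ precisely when
\begin{equation}\label{critical}
m^2<m_c^2\equiv\frac94+g\,(1+2\log2).
\end{equation}
We call the field light in this case, and then
\begin{equation}
u_*=\frac94-\kappa_*^2,\qquad Z=\Big[1+\frac{g}{2\kappa_*}\Psi^{(1)}(\kappa_*+\tfrac12)\Big]^{-1},
\end{equation}
where $\Psi^{(1)}$ is the trigamma function. For $m^2>m_c^2$ the field is heavy and $Z=0$. We leave aside the borderline value $m=m_c$.

The case that models cosmological perturbations is the massless field, $m=0$. It has
\begin{equation}\label{massless}
u_*=0,\qquad f_0=e^{ix}\Big(1+\frac ix\Big),\qquad Z=\Big[1+\frac g3\Big(\frac{\pi^2}6-1\Big)\Big]^{-1}.
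\end{equation}

\section{The exact reduced density matrix}\label{state}

\subsection{Positivity on all scales}

The total state is Gaussian, homogeneous and isotropic, so the state of the pair $\pm\Bk$ has the form \eqref{ansatz}. It is fixed by the three integrals
\begin{equation}\label{PQR}
P=\int d\mu\,|f_u|^2,\qquad Q=\int d\mu\,|f_u'|^2,\qquad R=\RE\int d\mu\,f_u^*f_u' .
\end{equation}
Let $q$ be either of the real quadratures $\sqrt2\RE\chi_\Bk$ and $\sqrt2\IM\chi_\Bk$, and let $\pi_q=\partial_\eta q$. Eq.~\eqref{wightman} gives $\langle q^2\rangle=P/2k$, $\langle\pi_q^2\rangle=kQ/2$ and $\langle\{q,\pi_q\}\rangle=-R$. We compare these with the moments of \eqref{ansatz}, using the momentum $\Pi=\partial_\eta\chi-aH\chi$ of \cite{HM}, and find
\begin{equation}\label{exact}
\Omega_R=\frac kP,\qquad \Omega_I=k\Big(\frac RP+\frac1x\Big),\qquad \xi=\frac{k(\sigma^2-1)}{P},\qquad \sigma^2\equiv PQ-R^2 .
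\end{equation}
The purity of the pair is $1/\sigma^2$. Its entropy is $S=2h(\sigma)$, where $h$ is the increasing function
\begin{equation}
h(\sigma)=\frac{\sigma+1}2\log\frac{\sigma+1}2-\frac{\sigma-1}2\log\frac{\sigma-1}2 .
\end{equation}

The kernel \eqref{ansatz} is a positive operator when $\xi\ge0$. Since $\int d\mu\,f_u^*f_u'=R+i$, Lagrange's identity gives
\begin{equation}
\sigma^2-1=\frac12\iint d\mu(u)\,d\mu(\tilde u)\,\big|f_uf_{\tilde u}'-f_u'f_{\tilde u}\big|^2 .
\end{equation}
The right-hand side could vanish only if $f_u'/f_u$ were constant on the support of $\mu$. But its imaginary part $1/|f_u|^2$ is unbounded in $u$, by eq.~\eqref{disc}. Thus $\xi>0$ at every time, and the sub-horizon violation of positivity seen in \cite{HM} does not occur in the exact state.

\subsection{Entropy}\label{entropy}

Write $p=|f_u|^2$ and define
\begin{equation}
M=\int d\mu\,u\,p,\qquad \omega_{\rm eff}^2=1+\frac{M/P-2}{x^2},\qquad T=x\,(PM'-P'M).
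\end{equation}
The mode equation \eqref{mode} then gives
\begin{equation}\label{transport}
P'=2R,\qquad R'=Q-\omega_{\rm eff}^2P,\qquad Q'=-2\omega_{\rm eff}^2R-\frac{T}{x^3P},
\end{equation}
and hence $(\sigma^2)'=-T/x^3$. Since $x$ decreases with time, the entropy grows when $T>0$. The sign is not evident, because $p/x$ oscillates outside the horizon for every mode in the continuum. We now prove that, {\it for $m=0$, all $g>0$ and all $x>0$,}
\begin{equation}\label{secondlaw}
T\ \geq\ \frac{2ZM}{81\,x^2}\ >\ 0 .
\end{equation}

The proof has two ingredients. The first controls the oscillations. For $u>2$ let
\begin{equation}
\ell=\frac{xp'}{p},\qquad L=\frac{u-2}{u-2+x^2},\qquad \Phi=\frac43\Big(L+\frac2{x^2}\Big).
\end{equation}
Here $L$ is the WKB value of $\ell$, and both $L$ and $\Phi$ increase with $u$. In appendix~\ref{modes} we prove that, for all $u>2$ and $x>0$,
\begin{equation}\label{lemma}
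p\le1,\qquad \ell>0,\qquad |\ell-L|\le\frac4{3x^2},\qquad u\,|\ell-L|\le\Phi .
\end{equation}

The second ingredient is a sum rule that holds uniformly in the coupling. For $m=0$, put $\kappa=3/2+y/3-y^2/27+\cdots$ in \eqref{D}. This gives
\[
D=(1+gF_1)\,y-gF_2\,y^2+\cdots,\qquad F_1=\frac{\zeta(2)-1}3,\qquad F_2=\frac{\zeta(2)-1}{27}+\frac{\zeta(3)-1}9 .
\]
The constant term of $1/D=Z/y+\int d\mu_c/(u+y)$ is therefore
\begin{equation}\label{sumrule}
J\equiv\int\frac{d\mu_c}{u}=Z^2gF_2=Z(1-Z)\frac{F_2}{F_1}<\frac29\,Z .
\end{equation}
The last step uses $3[\zeta(3)-1]<0.61<0.64<\zeta(2)-1$.

We now separate the atom in $T$. It contributes $Z(1+x^{-2})$ to $P$ and nothing to $M$. With $P_c=\int d\mu_c\,p$ we have
\begin{equation}\label{split}
T=Z\int d\mu_c\,u\,p\Big[\Big(1+\frac1{x^2}\Big)\ell+\frac2{x^2}\Big]
+\Big\{P_c\int d\mu_c\,u\,p\,\ell-M\int d\mu_c\,p\,\ell\Big\}.
\end{equation}
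Chebyshev's inequality states that $\int F\,d\tau\int G\,d\tau\le\int d\tau\int FG\,d\tau$ for increasing functions $F,G$ and a positive measure $\tau$. Applied to $u$ and $L$ with the measure $p\,d\mu_c$, it shows that the braces in \eqref{split} are non-negative when $\ell$ is replaced by $L$.

To bound the error in this replacement, take $d\tau=p\,d\mu_c/u$, whose total mass is at most $J$. By \eqref{lemma} and two more uses of Chebyshev's inequality, the error is at most
\[
\int u\,d\tau\int u\,\Phi\,d\tau+\int u^2d\tau\int\Phi\,d\tau\ \le\ 2J\int u^2\Phi\,d\tau=2J\int d\mu_c\,u\,p\,\Phi .
\]
Using \eqref{sumrule} and dropping the positive term $\ell/x^2$, we obtain
\begin{equation}
T\ge Z\int d\mu_c\,u\,p\Big[\ell+\frac2{x^2}-\frac{16}{27}\Big(L+\frac2{x^2}\Big)\Big].
\end{equation}
Finally, \eqref{lemma} gives $\ell\ge\frac{16}{27}\ell\ge\frac{16}{27}\big(L-\frac4{3x^2}\big)$. The square bracket is therefore at least $\big(2-\frac{64}{81}-\frac{96}{81}\big)/x^2=2/(81x^2)$, which proves \eqref{secondlaw}.

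The argument extends to other Gaussian, de Sitter invariant environments. Suppose that $c(\nu)^2$ is any density on the principal series for which $\int\sqrt u\,d\mu$ is finite, and that $m=0$. Expanding \eqref{resolvent} gives $1-Z=Z\int c^2d\nu/u^2$ and $J=Z^2\int c^2d\nu/u^3$. Since $u\ge9/4$, we have $J\le\frac49Z(1-Z)$. The entropy is thus strictly increasing for every such environment as long as $Z\ge1/2$.

\subsection{Lindblad and Langevin equations}

Eqs.~\eqref{transport} are the equations for the second moments that follow from
\begin{equation}\label{lindblad}
\frac{d\rho_q}{d\eta}=-\frac i2\big[\pi_q^2+k^2\omega_{\rm eff}^2\,q^2,\rho_q\big]-\frac{\mathcal D}2\big[q,[q,\rho_q]\big],
\qquad \mathcal D=\frac{k^2\,T}{2x^3P}.
\end{equation}
This evolution preserves Gaussian states of zero mean, so the exact state $\rho_q$ of each quadrature solves it. For the massless field $\mathcal D>0$ by \eqref{secondlaw}, and \eqref{lindblad} is in Lindblad form at all times and all couplings.

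The Wigner transform of \eqref{lindblad} is then a Fokker--Planck equation with no anti-diffusion. The associated Langevin equation is
\begin{equation}\label{langevin}
\partial_\eta^2q+k^2\omega_{\rm eff}^2\,q=\mathcal F,\qquad
\mathbb E\big(\mathcal F(\eta)\mathcal F(\tilde\eta)\big)=\mathcal D(\eta)\,\delta(\eta-\tilde\eta),
\end{equation}
with $\mathcal F$ a Gaussian noise of zero mean. It reproduces all symmetrically ordered equal-time correlators, on both sides of the horizon.

The memory of the environment is stored in $\omega_{\rm eff}$ and $\mathcal D$, which belong to the Bunch--Davies solution. We make no claim that \eqref{lindblad} generates the evolution of other initial states, or that \eqref{langevin} gives unequal-time correlators.

\section{Decoherence at late times}\label{late}

\subsection{The decoherence law}

Let $Q_s$ and $R_s$ be defined as in \eqref{PQR}, with $f_u'$ replaced by $f_u'+sf_u/x$. They correspond to the momentum
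\begin{equation}\label{Pis}
\Pi^{(s)}=\partial_\eta\chi-s\,aH\chi ,
\end{equation}
and $\sigma^2=PQ_s-R_s^2$ for every real $s$.

In the continuum, the series for $J_{\pm i\nu}(x)$ give
\[
\frac{f_u}{\sqrt x}=\alpha_+\Big(\frac x2\Big)^{i\nu}j_+(x)+\alpha_-\Big(\frac x2\Big)^{-i\nu}j_-(x),\qquad
|\alpha_\pm|^2=\frac{e^{\pm\pi\nu}}{2\nu\sinh\pi\nu},
\]
where $j_\pm-1$ and $xj_\pm'$ are $O\big(x^2/(1+\nu)\big)$ uniformly for $x\le1$. From \eqref{measure},
\[
\big(|\alpha_+|^2+|\alpha_-|^2\big)d\mu_c=\frac{g\,d\nu}{|D(i\nu)|^2},\qquad
|\alpha_+\alpha_-|\,d\mu_c=\frac{g\,d\nu}{2\cosh\pi\nu\,|D(i\nu)|^2}.
\]
For $m\neq m_c$, the function $D(i\nu)$ has no zero and grows as $\nu^2$. The cross terms therefore vanish as $x\to0$ by the Riemann--Lebesgue lemma. The continuum contributions become
\begin{equation}\label{continuum}
P_c=x\,[I_0+o(1)],\qquad R_{s,c}=(s+\tfrac12)I_0+o(1),\qquad Q_{s,c}=\frac{I_2+(s+\frac12)^2I_0+o(1)}x,
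\end{equation}
where $I_j=g\int_0^\infty\nu^jd\nu/|D(i\nu)|^2$.

For a heavy field there is no other contribution. Choosing $s=-1/2$ gives $\sigma^2\to I_0I_2$, so the purity saturates at the non-zero value $1/(I_0I_2)$.

For a light field the atom dominates $P$, since
\[
|f_{u_*}|^2=\frac{\pi x}2\big|H^{(1)}_{\kappa_*}(x)\big|^2\simeq B\,x^{1-2\kappa_*},\qquad B=\frac{2^{2\kappa_*-1}\Gamma(\kappa_*)^2}\pi .
\]
We choose $s=s_*\equiv\kappa_*-\frac12$, which removes this growing mode from the momentum. The Bessel recurrence gives
\[
\big|f_{u_*}'+s_*f_{u_*}/x\big|^2=\frac{\pi x}2\big|H^{(1)}_{\kappa_*-1}(x)\big|^2=o(1/x),
\]
because $|\kappa_*-1|<1$. The continuum therefore dominates $Q_{s_*}$. The Cauchy--Schwarz inequality for the atom, together with \eqref{continuum}, gives $R_{s_*}^2=o(x^{-2\kappa_*})$. We conclude that
\begin{equation}\label{law}
\sigma^2\simeq ZBC\,x^{-2\kappa_*},\qquad \xi\simeq\frac C{|\eta|},
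\end{equation}
where
\begin{equation}\label{C}
C=I_2+\kappa_*^2I_0=g\int_0^\infty d\nu\,\frac{\nu^2+\kappa_*^2}{|D(i\nu)|^2}.
\end{equation}
The entropy grows by $2\kappa_*$ per e-fold. Eq.~\eqref{critical} is thus the exact boundary between complete and incomplete decoherence.

For the massless field $B=1$, and the purity is asymptotically $x^3/(ZC)$ at any coupling. Appendix~\ref{limits} gives
\begin{equation}\label{Climits}
C=\frac{\pi g}3\Big[1-\frac23\Big(\frac{\pi^2}6-1\Big)g+O(g^2)\Big]\quad(g\to0),\qquad
C\simeq\sqrt{\frac g2\log g}\quad(g\to\infty).
\end{equation}
The argument leading to \eqref{continuum} also gives $M\simeq Cx$ and $M'\to C$, so $\mathcal D\simeq3C/2\eta^2$. At leading order in $g$ we recover both $\xi\simeq\lambda^2/(12\pi H^2|\eta|)$ and the noise strength $\lambda^2/(8\pi H^2\eta^2)$ of \cite{HM}.

\subsection{The power spectrum}

The power spectrum of a light field is
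\begin{equation}
\mathcal P=\Big(\frac H{2\pi}\Big)^2x^2P\simeq\Big(\frac H{2\pi}\Big)^2ZB\,x^{3-2\kappa_*}.
\end{equation}
This is a pure power. For $m=0$ it is the free spectrum multiplied by the constant $Z$ of \eqref{massless}.

Refs.~\cite{Boy,HM} found instead a term $\log^2(-k\eta)$ in the exponent. The difference lies in the regulator. In the equation for $\Omega_I$ in \cite{HM}, the conformal-time cutoff $\varepsilon$ and the secular logarithm occur in the combination
\[
\log\frac{\varepsilon}{-\eta_0}-\log\frac\eta{\eta_0}=\log\frac{\varepsilon}{-\eta}.
\]
This is constant if the cutoff is a fixed proper time, $\varepsilon\propto-\eta$. Holding $\varepsilon$ fixed instead amounts to adding a squared mass that drifts linearly with the number of e-folds, and this drift produces the $\log^2$. Senatore and Zaldarriaga \cite{SZ} identified the same effect of comoving cutoffs in other inflationary loops.

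\section{Discord and entanglement}\label{discord}

\subsection{The optimised discord}

Splitting the system into $\Bk$ and $-\Bk$ requires a choice of ladder operators, and the correlations depend on that choice \cite{CP}. We consider the family
\begin{equation}
a_\Bk=\frac{k\chi_\Bk+i\Pi^{(s)}_\Bk}{\sqrt{2k}},
\end{equation}
with $\Pi^{(s)}$ as in \eqref{Pis}. Ref.~\cite{HM} uses $s=1$, and ref.~\cite{MMV} uses $s=0$. After local phase rotations, and in units where the vacuum has unit variance, the covariance matrix of the pair is
\begin{equation}\label{cov}
\begin{pmatrix}A\,\mathsf 1&\sqrt{A^2-\sigma^2}\,\mathsf E\\ \sqrt{A^2-\sigma^2}\,\mathsf E&A\,\mathsf 1\end{pmatrix},
\qquad \mathsf E={\rm diag}(1,-1),\qquad A=2\langle a_\Bk^\dagger a_\Bk\rangle+1=\frac{P+Q_s}2 .
\end{equation}
This describes a two-mode squeezed thermal state.

The discord \cite{OZ} is $\delta=S(-\Bk)-S(\Bk,-\Bk)+S_{\min}$. Here $S_{\min}$ is the infimum, over all measurements on $-\Bk$, of the average entropy left in $\Bk$. Pirandola {\it et al.}~\cite{Pir} proved that heterodyne detection attains this infimum for every two-mode squeezed thermal state. Heterodyning leaves the variance $A-(A^2-\sigma^2)/(A+1)$, so the true discord is
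\begin{equation}\label{delta}
\delta=h(A)-2h(\sigma)+h\Big(\frac{A+\sigma^2}{A+1}\Big).
\end{equation}
This is the expression used in \cite{MMV}.

A two-mode Gaussian state is separable exactly when its partial transpose is positive \cite{Simon}. For \eqref{cov} this requires $A-\sqrt{A^2-\sigma^2}\ge1$, that is,
\begin{equation}\label{separable}
\sigma^2+1\ge2A .
\end{equation}
Together with \eqref{measure} and \eqref{PQR}, these formulae determine the discord and the separability at all times and couplings.

\subsection{The fate of quantum correlations}

Consider first the setting of \cite{HM}, which is $m=0$ and $s=1$. Here $s=s_*$. The atom contributes $Z(1+x^{-2})$, $Z$ and $Z/x$ to $P$, $Q_1$ and $R_1$ respectively, so at late times
\[
A\simeq\frac Z{2x^2},\qquad \sigma^2\simeq\frac{ZC}{x^3},\qquad \frac{A+\sigma^2}{A+1}\simeq\frac{2C}x .
\]
Condition \eqref{separable} therefore holds for all sufficiently small $x$. The entanglement vanishes permanently after a finite number of e-folds. Using $h(z)=\log(z/2)+1+O(z^{-2})$ in \eqref{delta}, we also find
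\begin{equation}\label{decay}
\delta=\log\Big(1+\frac A{\sigma^2}\Big)+O(x^2)\simeq\frac{k|\eta|}{2C}\longrightarrow0 .
\end{equation}
Both statements hold for every $\lambda\neq0$. In the free theory, by contrast, $\delta\simeq2\log(1/x)$.

Eq.~\eqref{decay} is consistent with the upper bound of \cite{HM}, which was obtained from a measurement of particle number. It reverses the conclusion drawn from that bound: in this partition, pair creation does not protect the quantum correlations even when $\lambda\ll H$.

At weak coupling we can locate the turnover. For small $g$ one has $|D(i\nu)|\ge u/2$, and $D(i\nu)\to-u$ as $g\to0$. By dominated convergence, the errors in \eqref{continuum} are $o(g)$ when $g$ and $x$ tend to zero together, at any relative rate. In that limit
\[
2A=x^{-2}\,[1+o(1)],\qquad \sigma^2=1+Cx^{-3}\,[1+o(1)].
\]
Since $h(z)-\log z$ is bounded for $z\geq1$, it follows that
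\begin{equation}
\delta=\log\Big(1+\frac{x}{x^3+C}\Big)+O(1).
\end{equation}
The discord rises until $x\sim C^{1/3}$, when the state begins to lose its purity. It peaks there at $\frac23\log(1/C)+O(1)$ and then falls. By \eqref{separable}, the entanglement disappears at
\begin{equation}
k|\eta|\simeq C\simeq\frac{\lambda^2}{12\pi H^2}.
\end{equation}
For the value $\lambda/H=0.1$ used in \cite{HM}, these two events occur about three and eight e-folds after horizon exit.

Now take any light field and any $s\ne s_*$. The growing mode then dominates the momentum as well, and $2A\simeq(s-s_*)^2ZB\,x^{-1-2\kappa_*}$. By \eqref{law}, $A/\sigma^2\simeq(s-s_*)^2/(2Cx)$ diverges. The state is entangled at late times, the last term of \eqref{delta} tends to zero, and
\begin{equation}\label{growth}
\delta=\log\frac{(s-s_*)^2}{C\,k|\eta|}-1+o(1).
\end{equation}
The discord grows by exactly one nat per e-fold, whatever the mass and the coupling. The case $s=0$ of the massless field is a microscopic example of the robust discord found in \cite{MMV}. Eqs.~\eqref{decay} and \eqref{growth} describe the same state. They differ because $s=1$ is the one choice for which the momentum, $a\,\partial_\eta\phi$, contains none of the frozen mode.

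\section{Discussion}\label{discussion}

We have solved the large-$N$ version of the $\lambda\phi\varphi^2$ model at every coupling. The solution confirms the leading super-horizon decoherence rate obtained from master equations and extends it to all orders. The massless field never recoheres, and its state has a Lindblad and Langevin description throughout its history. The sub-horizon loss of positivity and the $\log^2$ running of the spectrum are both absent. In the partition of \cite{HM}, its entanglement ends at a finite time and its discord decays.

The main restriction is the limit $N\to\infty$, which is taken before the late-time limit. For a single environment field our equal-time correlators are correct through order $\lambda^2$. At higher orders the connected three- and four-point functions of $\mathcal O$ generate self-interactions of $\phi$ that couple different momenta. These can have secular effects of their own, which neither our solution nor the second-order master equations describe. We have also treated $\phi$ as a spectator in exact de Sitter space, and we have proved monotonic growth of the entropy only for $m=0$.

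It would be interesting to find the largest mass for which the entropy is monotonic. A second problem is to continue the solution past the end of inflation. Once a mode has re-entered the horizon the dependence on $s$ disappears, and one can ask without ambiguity how much discord remains.

\appendix

\section{Estimates for the mode functions}\label{modes}

Here we prove \eqref{lemma}. We drop the subscript on $f_u$ and set
\[
b=u-2>0,\qquad r=\sqrt{x^2+b},\qquad \omega=\frac rx .
\]
Then $L=b/r^2$, $x\omega'=-L\omega$ and $xL'=-2L(1-L)$. The mode equation and its Wronskian give
\begin{equation}\label{identities}
p''=2|f'|^2-2\omega^2p,\qquad (|f'|^2)'=-\omega^2p',\qquad |f'|^2=\frac{1+p'^2/4}p .
\end{equation}

\subsection{A bound valid everywhere}

Define $G=|f'|^2+\omega^2p-Lp'/(2x)-2\omega$. Differentiating with \eqref{identities}, we find
\begin{equation}\label{G}
\Big(\frac G\omega\Big)'=\frac{3L(1-L)}{2x^2\omega}\,p' .
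\end{equation}
At large $x$ the Hankel expansion gives $p=1-b/2x^2+O(x^{-4})$ and $p'=b/x^3+O(x^{-5})$. Thus $p'>0$ there, and $G\to0$.

Suppose that $p'$ has a zero, and let $x_1$ be the largest one. Integrating \eqref{G} from $x_1$ to infinity gives $G(x_1)<0$. But $G=(1-\omega p)^2/p\ge0$ wherever $p'=0$, which is a contradiction. Hence $p'>0$ everywhere, so $\ell>0$ and $p<1$.

By \eqref{G} it now follows that $G<0$ everywhere. Multiplying this inequality by $x^2/p$ gives
\begin{equation}\label{disc}
\frac{(\ell-L)^2}4+\Big(\frac xp-r\Big)^2<\frac{L^2}4 .
\end{equation}
In particular $|\ell-L|<L$ and $|x/p-r|<1/2$. So $|f'|^2$, $up$ and $up'$ are all $O(\sqrt u)$ at large $u$, locally uniformly in $x$. This justifies both the removal of the cutoff and the differentiations under the integral sign in the main text.

\subsection{A sharper bound for $r^2\ge18/5$}

We make the Liouville transformation \cite{Olver} $d\theta=\omega\,dx$, $v=\sqrt\omega f$. Then
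\[
v_{\theta\theta}+W^2v=0,\qquad W^2=1+\epsilon,\qquad \epsilon=-\frac{L^2(6-5L)}{4b}.
\]
Since $dL/d\theta=-2L(1-L)/r$, we have
\[
\epsilon_\theta=\frac{3}{2b^{3/2}}L^{5/2}(1-L)(4-5L),\qquad
\frac{d\epsilon_\theta}{dL}=\frac{3L^{1/2}}{2b^{3/2}}\Big(10L-\frac{63}2L^2+\frac{45}2L^3\Big).
\]
Let ${\rm Var}$ denote the total variation on $[x,\infty)$, over which $L$ decreases to zero.

The cubic in brackets takes the values $0$ and $1$ at the ends of $[0,1]$. Its interior extrema, at $L=(21\mp\sqrt{141})/45$, are approximately $0.92$ and $-0.73$. Its modulus is therefore at most one, and ${\rm Var}\,\epsilon_\theta\le(L/b)^{3/2}=r^{-3}$.

Next, $b\,{\rm Var}\,\epsilon$ equals $L^2(6-5L)/4\le9L/20$ for $L\le4/5$. On $[4/5,1]$ it is a convex function of $L$ with end values $0.32$ and $0.39$, so it obeys the same bound there. For $r^2\ge18/5$ we thus have, throughout $[x,\infty)$,
\begin{equation}\label{var}
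{\rm Var}\,\epsilon\le\frac9{20r^2}\le\frac18,\qquad \frac78\le W^2\le1,\qquad |\epsilon_\theta|\le{\rm Var}\,\epsilon_\theta\le\frac1{r^3},
\end{equation}
with $r$ evaluated at the left endpoint.

The function $w=v_\theta/v$ lies in the upper half plane and satisfies
\[
w_\theta=-w^2-W^2,\qquad \RE w=\frac{\ell-L}{2r}.
\]
We compare it with $\hat w=iW-\epsilon_\theta/(4W^2)$, for which
\[
E\equiv\hat w_\theta+\hat w^2+W^2=\frac{5\epsilon_\theta^2}{16W^4}-\frac{\epsilon_{\theta\theta}}{4W^2}.
\]
The Riccati flow acts by real M\"obius maps, which are isometries of the hyperbolic metric $|dw|/\IM w$. The hyperbolic distance $d$ between $w$ and $\hat w$ therefore changes at a rate of at most $|E|/W$. Both functions tend to $i$ as $x\to\infty$. Using \eqref{var} and $\int\epsilon_\theta^2\,d\theta\le\sup|\epsilon_\theta|\,{\rm Var}\,\epsilon$, we obtain
\[
d\le\int\frac{|E|}W\,d\theta\le\frac1{4r^3}\Big(\frac87\Big)^{3/2}\Big(1+\frac54\cdot\frac87\cdot\frac18\Big)<\frac{0.361}{r^3}<0.06 .
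\]
Hence $\sinh d<0.37/r^3$. A hyperbolic disc of radius $d$ about $\hat w$ extends a horizontal distance $W\sinh d$ on each side, so
\begin{equation}\label{outer}
|\ell-L|\le2r\Big(\frac{|\epsilon_\theta|}{4W^2}+\sinh d\Big)\le\frac2{r^2}\Big(\frac27+0.37\Big)<\frac4{3r^2}.
\end{equation}

\subsection{Combining the bounds}

If $r^2\ge18/5$, then \eqref{outer} gives $|\ell-L|\le4/(3x^2)$ and
\[
u\,|\ell-L|\le\frac43\Big(L+\frac2{r^2}\Big)\le\Phi .
\]
If $r^2<18/5$, we use $|\ell-L|<L$. Maximising at fixed $b+x^2=r^2$ gives
\[
x^2L\le\frac{r^2}4<0.9,\qquad b\,x^2L\le\frac{4r^4}{27}<1.92 .
\]
The first inequality implies $|\ell-L|<4/(3x^2)$. Together they imply
\[
u\,|\ell-L|<\frac43L+\Big(b+\frac23\Big)L<\frac43L+\frac{2.52}{x^2}<\Phi .
\]
This completes the proof of \eqref{lemma}.

\section{Weak and strong coupling}\label{limits}

Here we derive \eqref{Climits}. Let $m=0$ and $F(\kappa)=\Psi(\kappa+\frac12)-\Psi(2)$, so that $D(i\nu)=-u+gF(i\nu)$.

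Since $F(i\nu)/u$ is bounded, at small $g$ we may expand \eqref{C} under the integral:
\[
C=g\int_0^\infty\frac{d\nu}u+2g^2\int_0^\infty d\nu\,\frac{\RE F(i\nu)}{u^2}+O(g^3).
\]
The first integral is $\pi/3$. The function $F$ is analytic for $\RE\kappa\geq0$ and grows logarithmically, so Poisson's formula gives
\[
\int_0^\infty d\nu\,\frac{\RE F(i\nu)}{\nu^2+\kappa^2}=\frac{\pi F(\kappa)}{2\kappa}.
\]
Differentiating at $\kappa=3/2$, where $F$ vanishes, shows that the second integral is $-\pi\Psi^{(1)}(2)/9$. With $\Psi^{(1)}(2)=\pi^2/6-1$ this is the first formula in \eqref{Climits}.

At large $g$ we write $C=\int d\mu_c\,u\coth(\pi\nu)/\nu$. For $\nu\ge1$ the integrand differs from $\sqrt u$ by a bounded function. The range $\nu\le1$ contributes $O(1/g)$, because there $D(i\nu)/g$ tends uniformly to $F(i\nu)$, which has no zero. Using \eqref{resolvent}, we have
\[
C=\int d\mu\,\sqrt u+O(1)=\frac1\pi\int_0^\infty\frac{dy}{\sqrt y}\,\frac{gF}{y+gF}+O(1),
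\]
where $F$ is evaluated at $\kappa=\sqrt{y+9/4}$. Put $y=y_0t$ with $y_0=(g/2)\log g$. As $g\to\infty$ the ratio $gF/y_0$ tends to one at fixed $t$, and it is bounded by a constant times $1+\log(1+t)$. Dominated convergence then gives
\[
\frac C{\sqrt{y_0}}\longrightarrow\frac1\pi\int_0^\infty\frac{dt}{\sqrt t\,(1+t)}=1 ,
\]
which is the second formula in \eqref{Climits}.

\end{document}
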